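\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amssymb,mathtools}

\newcommand{\id}{\operatorname{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\Jsig}{\tilde\sigma}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

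\begin{document}

\title[$KK$-duality via Fock space]{$KK$-duality for self-similar groupoid actions via Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of the theorem of Brownlowe, Buss,
Gon\c{c}alves, Hume, Sims and Whittaker that the two $C^*$-algebras of a
contracting, regular self-similar groupoid action on a finite graph are
$KK$-dual. The proof uses neither Smale spaces nor the duality theorem for
Ruelle algebras, and it replaces strong connectedness of the graph by the
absence of sinks and sources.

More precisely, the algebras $\Oo(G,E)$ and $\hO(G,E)$ act modulo compact
operators at the two ends of finite paths, and this gives one duality class.
The other is the Kaminker--Putnam partial isometry of the graph, conjugated by
a column built from a partition of unity on the limit space. Two explicit
isometries turn the Kasparov products of these classes into Toeplitz
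extensions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A contracting self-similar group gives rise to two dynamical systems. The
group acts on the space of right-infinite words, and the shift map acts on a
quotient of the space of left-infinite words, called the limit space
\cite{Nek05}. Each system has a $C^*$-algebra, and the relationship between
the two is an instance of noncommutative Spanier--Whitehead duality, or
\emph{$KK$-duality}. The prototype is Kaminker and Putnam's duality between
the Cuntz--Krieger algebras of a matrix and of its transpose \cite{KP}.
Kaminker, Putnam and Whittaker extended this to the Ruelle algebras of
irreducible Smale spaces \cite{KPW}, and Nekrashevych identified the two
algebras of a contracting, recurrent, regular self-similar group, up to Morita
equivalence, with such a pair \cite{Nek09}; see also \cite{Yi}. Brownlowe,
Buss, Gon\c{c}alves, Hume, Sims and Whittaker then proved that the algebras
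$\Oo(G,E)$ and $\hO(G,E)$ are $KK$-dual for every contracting, regular
self-similar groupoid action on a strongly connected finite graph
\cite[Theorem~8.1]{BBGHSW}. They construct an expanding metric on the limit
space, obtain a Smale space from Wieler's theorem \cite{Wieler}, identify its
two Ruelle groupoids up to equivalence, and apply \cite{KPW}.

In this paper we prove their theorem without any of these four steps. Our
version, Theorem~\ref{thm:main}, holds for every finite graph with no sinks or
sources, and both duality classes are given by formulas. Beyond the basic
theory of $C^*$-algebras, we use only the Cuntz--Pimsner description of the
algebra of a local homeomorphism, the description of $KK^1$ by extensions, and
Bott periodicity. No result of \cite{BBGHSW}, \cite{KPW} or \cite{KP} is
assumed. We do not recover the Smale-space structure found in \cite{BBGHSW},
and we do not compare our classes with those obtained there.

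To prove the theorem, we regard $\hO(G,E)$ as a subalgebra of the graph algebra
of the reversed graph. Regularity attaches an element $\kappa(y,x)$ of $G$ to
each pair of asymptotically equivalent paths, and a partition of unity on the
limit space produces a continuous column $\xi$ over $\Oo(G,E)$ satisfying
\[
  \xi(y)\,u_{\kappa(y,x)} = \xi(x).
\]
This one identity does the work. It shows that conjugation by $\xi$ moves the
partial isometry $\sum_e s_e^*\otimes t_e$ into a matrix algebra over
$\Oo(G,E)\otimes\hO(G,E)$, and it reduces both Kasparov products to the
calculation for the graph alone.

The Fock-space extension, the element $\sum_e s_e^*\otimes t_e$, and the idea of
comparing a product with the Toeplitz extension by means of the gauge action
all come from \cite{KP}. The elements $\kappa(y,x)$ are the gluing data of
Nekrashevych's limit $G$-space \cite[Chapter~3]{Nek05}, and $\xi\xi^*$ is the
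associated Mishchenko-type projection. Partitions of unity are also used to
construct duality classes in \cite{KPW,GWZ}. A different extension of
\cite{KP}, which starts from a duality for the coefficient algebra of a
Cuntz--Pimsner algebra, is given in \cite{RRS}; we need no such duality for
$C^*(G)$ or for the limit space. The elementary facts about the limit space
that we need have counterparts in \cite{BBGHSW}, which we point out as we
reprove them.

Section~\ref{sec:background} fixes notation and gives a criterion for
recognising the Toeplitz extension. In Section~\ref{sec:limit} we study the
limit space and construct $\xi$. Section~\ref{sec:classes} describes the dual
algebra and the two duality classes. In Section~\ref{sec:duality} we compute
their products, and finish with an example.

\section{Background}\label{sec:background}

\subsection{Graphs and self-similar groupoid actions}

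Our conventions are those of \cite{BBGHSW,LRRW}. Let $E=(E^0,E^1,r,s)$ be a
finite directed graph. Paths $\mu=\mu_1\dots\mu_n$ satisfy
$s(\mu_i)=r(\mu_{i+1})$. We write $E^n$ for the paths of length $n$ and $E^*$
for all finite paths, and $vE^n$ and $E^nv$ for the paths in $E^n$ with range
$v$ and with source $v$ respectively. The graph has \emph{no sources} if every
$vE^1$ is nonempty, and \emph{no sinks} if every $E^1v$ is nonempty. A strongly
connected graph has both properties.

Let $E^\infty$ be the space of right-infinite paths and $E^{-\infty}$ the space
of left-infinite paths $x=\dots x_{-2}x_{-1}$, each with its compact metrisable
product topology. For $x\in E^{-\infty}$ put $s(x)=s(x_{-1})$ and
$x_{[n]}=x_{-n}\dots x_{-1}$. The shift on $E^{-\infty}$ is $\sigma(xe)=x$. For
$\mu\in E^*$, let $\chi_\mu\in C(E^{-\infty})$ be the indicator function of the
set of paths of the form $x\mu$.

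A \emph{self-similar groupoid action} $(G,E)$ consists of a groupoid $G$ with
unit space $E^0$, acting faithfully by length-preserving bijections
$g:d(g)E^*\to c(g)E^*$, such that for each $\mu\in d(g)E^*$ there is an element
$g|_\mu\in G$, from $s(\mu)$ to $s(g\cdot\mu)$, with
$g\cdot(\mu\nu)=(g\cdot\mu)(g|_\mu\cdot\nu)$ for all $\nu\in s(\mu)E^*$. These
\emph{restrictions} satisfy
\[
  g|_{\mu\nu}=(g|_\mu)|_\nu,\qquad (hg)|_\mu=h|_{g\cdot\mu}\,g|_\mu,\qquad
  r(\mu)|_\mu=s(\mu).
\]
Whenever we write $g\cdot\mu$ or $g|_\mu$, it is understood that $d(g)=r(\mu)$.
The action is \emph{contracting} if there is a finite $F\subseteq G$ such that
each $g\in G$ admits an $n\ge0$ with $g|_\mu\in F$ for all $\mu\in d(g)E^n$. It
is \emph{regular} if, whenever $g$ fixes $y\in E^\infty$, some initial segment
$\mu$ of $y$ satisfies $g|_\mu=s(\mu)$.

\emph{Throughout, $E$ is a finite graph with no sinks or sources, and $(G,E)$
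is contracting and regular.} Let $\Nn$ be the set of all restrictions of
elements of $F\cup E^0$. This set is finite. Indeed, applying the contracting
condition to the finitely many $g|_e$ with $g\in F$ and $e\in d(g)E^1$ gives an
$m$ such that, for $g\in F$, each $\mu\in d(g)E^*$ with $|\mu|\ge m$ has an
initial segment $\lambda$ of positive length with $g|_\lambda\in F$. So every
restriction of an element of $F$ equals $h|_\nu$ for some $h\in F$ and
$|\nu|<m$. By construction $\Nn$ contains $E^0$ and is closed under
restriction, and for each $g\in G$ we have $g|_\mu\in\Nn$ once $\mu$ is long
enough.

A \emph{unitary representation} of $G$ is a family $(u_g)$ in a $C^*$-algebra
such that $u_g^*=u_{g^{-1}}$, and such that $u_gu_h$ is $u_{gh}$ when
$d(g)=c(h)$ and is $0$ otherwise. The algebra $A:=\Oo(G,E)$ is the universal
$C^*$-algebra generated by a unitary representation $u$ and elements $s_e$,
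$e\in E^1$, such that, with $p_v:=u_v$,
\[
  s_e^*s_e=p_{s(e)},\qquad p_v=\sum_{e\in vE^1}s_es_e^*,\qquad
  u_gs_e=s_{g\cdot e}u_{g|_e}\quad(e\in d(g)E^1).
\]
It has unit $\sum_vp_v$, and a gauge action of $\TT$ that fixes the $u_g$ and
scales the $s_e$. With $s_\mu=s_{\mu_1}\cdots s_{\mu_n}$ and $s_v=p_v$, we have
$\sum_{\mu\in E^n}s_\mu s_\mu^*=1$ and
$u_gs_\mu=s_{g\cdot\mu}u_{g|_\mu}$. Hence
$u_g=\sum_{\mu\in d(g)E^n}s_{g\cdot\mu}u_{g|_\mu}s_\mu^*$, so $A$ is finitely
generated, and
\begin{equation}\label{eq:commute}
  s_{g\cdot\mu}^*u_g=u_{g|_\mu}s_\mu^*.
\end{equation}

\subsection{Local homeomorphisms and $C^*$-algebras}

Let $T$ be a surjective local homeomorphism of a compact metrisable space $X$,
with Deaconu--Renault groupoid
$\Gg_{X,T}=\{(x,m-n,y):T^mx=T^ny\}$. Let $t\in C^*(\Gg_{X,T})$ be the indicator
function of $\{(x,1,Tx):x\in X\}$, and put $\Ll f(x)=\sum_{Ty=x}f(y)$. Take any
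finite family of nonnegative $\rho_i\in C(X)$ such that $\sum_i\rho_i^2=1$ and
$T$ is injective on the support of each $\rho_i$. Then
\begin{equation}\label{eq:DR}
  tf=(f\circ T)t,\qquad t^*ft=\Ll f,\qquad \sum_i\rho_itt^*\rho_i=1
  \qquad(f\in C(X)).
\end{equation}
These are the relations of a Cuntz--Pimsner algebra over $C(X)$. The first
assertion below is \cite[Proposition~3.3]{Deaconu} (see also
\cite[Section~3]{DKM}), and the others then follow from
\cite[Corollary~7.4 and Theorem~6.4]{Katsura}.

\begin{thm}\label{thm:DR}
The algebra $C^*(\Gg_{X,T})$ is the universal $C^*$-algebra generated by a
unital copy of $C(X)$ and an element $t$ satisfying~\eqref{eq:DR}. It is
separable and nuclear. A homomorphism out of it is injective if it is injective
on $C(X)$ and is equivariant for the gauge action, which fixes $C(X)$ and
scales $t$.
\end{thm}

We write $C:=C^*(\Gg_{E^{-\infty},\sigma})$; this is the graph algebra of the
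reversed graph. The element $t_\mu:=\chi_\mu t^{|\mu|}$ is the indicator
function of the set of triples $(x\mu,|\mu|,x)$. So $t=\sum_et_e$, and for
$|\mu'|=|\mu|$ and $s(\mu)=r(\nu)$,
\[
  t_{\mu\nu}=t_\nu t_\mu,\qquad t_\mu t_\mu^*=\chi_\mu,\qquad
  t_\mu^*t_{\mu'}=\delta_{\mu,\mu'}\chi_{r(\mu)}.
\]

\subsection{Extensions and $KK$-theory}

Let $D$ be a unital separable $C^*$-algebra and let $\Ee\cong\ell^2\otimes D$ be
a Hilbert $D$-module. We write $\Qq(\Ee)$ for the adjointable operators on
$\Ee$ modulo the compact ones, and $\equiv$ for equality modulo compact
operators. If $D'$ is separable and nuclear, every homomorphism
$\phi:D'\to\Qq(\Ee)$ defines a class $[\phi]\in KK^1(D',D)$
\cite[\S\S15.8 and 17.6]{Blackadar}. This class is unchanged if $\phi$ is
replaced by $W\phi(\cdot)W^*$ for an adjointable isometry $W$. Its Kasparov
product with a homomorphism into $D'$ is given by composition, and its exterior
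product with the identity class of a separable nuclear algebra is given by
tensoring $\phi$ with that algebra.

Let $z$ be the coordinate function on $\TT$, let $I=C_0(\TT\setminus\{1\})$, and
let $S$ be the unilateral shift on $\ell^2(\NN)$, where $0\in\NN$. The Toeplitz
extension $z\mapsto S$, restricted to $I$, defines a class
$\mathbf t\in KK^1(I,\CC)$. By Bott periodicity $\mathbf t$ is invertible, and
the reflection $\zeta\mapsto\bar\zeta$ of $\TT$ carries it to $-\mathbf t$.

\begin{dfn}\label{dfn:toeplitz}
Let $\gamma$ be an action of $\TT$ on $D$, and say that $a\in D$ has
\emph{degree} $m$ if $\gamma_\zeta(a)=\zeta^ma$ for all $\zeta$. Let
$\epsilon=\pm1$. A homomorphism $\phi:C(\TT)\otimes D\to\Qq(\Ee)$ is \emph{of
Toeplitz type $\epsilon$} if there is an adjointable isometry
$W:\ell^2(\NN)\otimes D\to\Ee$ such that
\begin{itemize}
\item[(T1)] $\phi(1)\equiv WW^*$;
\item[(T2)] $\phi(z^\epsilon\otimes1)W\equiv W(S\otimes1)$; and
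\item[(T3)] $D$ is generated by elements $a$, of degrees $m\in\{0,1\}$, for
  which $\phi(1\otimes a)W\equiv W(S^m\otimes a)$.
\end{itemize}
\end{dfn}

\begin{lem}\label{lem:toeplitz}
If $D$ is nuclear and $\phi$ is of Toeplitz type $\epsilon$, then
$[\phi|_{I\otimes D}]=\epsilon\,\mathbf t\otimes\id_D$.
\end{lem}
\begin{proof}
By (T1), $\phi':=W^*\phi(\cdot)W$ is a homomorphism and $\phi=W\phi'(\cdot)W^*$.
Define an automorphism of $C(\TT,D)$ by
$\Theta(f)(\zeta)=\gamma_\zeta(f(\zeta^\epsilon))$. It sends
$z^\epsilon\otimes1$ to $z\otimes1$, and it sends $1\otimes a$ to
$z^m\otimes a$ when $a$ has degree $m$. So by (T2) and (T3), $\phi'$ is $\Theta$
followed by the Toeplitz extension tensored with $D$. On $I\otimes D$, the
formula
\[
  \Theta_\lambda(f)(e^{i\theta})
  =\gamma_{e^{i\lambda\theta}}\big(f(e^{i\epsilon\theta})\big),
  \qquad 0<\theta<2\pi,\quad 0\le\lambda\le1,
\]
is a homotopy from $f\mapsto f\circ z^\epsilon$ to $\Theta$.
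\end{proof}

\section{The limit space and its dynamics}\label{sec:limit}

In this section we define $\kappa$, use it to see that the shift on the limit
space is a local homeomorphism, and construct the column $\xi$.

Paths $x,y\in E^{-\infty}$ are \emph{asymptotically equivalent}, written
$x\sim y$, if there is a sequence $(g_n)$ in $G$, taking finitely many values,
with $g_n\cdot x_{[n]}=y_{[n]}$ for all $n\ge1$. The \emph{limit space} is
$\Jj=E^{-\infty}/{\sim}$, and $q:E^{-\infty}\to\Jj$ is the quotient map. We call
a function on $E^{-\infty}$ \emph{invariant} if it is constant on equivalence
classes, and identify $C(\Jj)$ with the invariant continuous functions.

Regularity enters the proof only through the next lemma (compare
\cite[Lemma~4.4]{BBGHSW}). Let $\Nn^2\supseteq\Nn$ be the set of products of two
elements of $\Nn$.

\begin{lem}\label{lem:k}
There is an integer $k\ge1$ such that $g|_\mu=h|_\mu$ whenever $g,h\in\Nn^2$,
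$|\mu|\ge k$ and $g\cdot\mu=h\cdot\mu$.
\end{lem}
\begin{proof}
Fix $g,h\in\Nn^2$ with the same domain and codomain, and put $a=h^{-1}g$. If
$g\cdot\mu=h\cdot\mu$, then $a\cdot\mu=\mu$ and $g|_\mu=h|_\mu\,a|_\mu$. The set
$\{\mu:a\cdot\mu=\mu,\ a|_\mu\ne s(\mu)\}$ is closed under taking initial
segments. If it were infinite, K\"onig's lemma would give an infinite path
contradicting regularity. So it is finite, and there are only finitely many
pairs $g,h$.
\end{proof}

We fix this $k$ from now on.

\begin{lem}\label{lem:kappa}
Let $x,y\in E^{-\infty}$.
\begin{enumerate}
\item We have $x\sim y$ if and only if $y_{[n]}\in\Nn\cdot x_{[n]}$ for all
  $n\ge k$.
\item If $x\sim y$, then there is an element $\kappa(y,x)\in G$ such that
  $g|_{x_{[n]}}=\kappa(y,x)$ whenever $n\ge k$, $g\in\Nn$ and
  $g\cdot x_{[n]}=y_{[n]}$. We have $\kappa(x,x)=s(x)$.
\item Let $\mu\in s(x)E^m$ and $\nu\in s(y)E^m$. Then $x\mu\sim y\nu$ if and
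  only if $x\sim y$ and $\nu=\kappa(y,x)\cdot\mu$. In that case
  $\kappa(y\nu,x\mu)=\kappa(y,x)|_\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The condition is sufficient because $\Nn$ is finite and closed under
restriction. Conversely, if $(g_l)$ implements $x\sim y$ and $l$ is much larger
than $n$, then the restriction of $g_l$ to the first $l-n$ edges of $x_{[l]}$
lies in $\Nn$ and carries $x_{[n]}$ to $y_{[n]}$.

(2) Restricting $g$ to the first $n-k$ edges of $x_{[n]}$ reduces us to the case
$n=k$, which is Lemma~\ref{lem:k}. For $y=x$, take $g$ to be a unit.

(3) We have $g\cdot(x_{[n]}\mu)=y_{[n]}\nu$ if and only if
$g\cdot x_{[n]}=y_{[n]}$ and $g|_{x_{[n]}}\cdot\mu=\nu$. Now apply (1) and (2).
\end{proof}

By (1), the relation $\sim$ is closed, so $\Jj$ is compact and metrisable. By
(3), $\sigma$ descends to a continuous map $\Jsig:\Jj\to\Jj$. The following
proposition replaces \cite[Theorem~4.3 and Proposition~7.2]{BBGHSW}.

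\begin{prp}\label{prp:shift}
For each $x\in E^{-\infty}$, the map $q$ carries $\sigma^{-1}(x)$ bijectively
onto $\Jsig^{-1}(q(x))$. The map $\Jsig$ is a surjective local homeomorphism.
\end{prp}
\begin{proof}
If $xe\sim xe'$, then $e'=\kappa(x,x)\cdot e=e$. If $\Jsig(q(ye))=q(x)$, then
$y\sim x$ and $ye\sim x\,(\kappa(x,y)\cdot e)$. This proves the first statement,
and $\Jsig$ is surjective because $E$ has no sources.

Suppose that $\Jsig$ is not injective on any neighbourhood of $j\in\Jj$. By the
first statement there are paths $x^n$ and edges $e_n\ne e_n'$ such that
$q(x^ne_n)$ and $q(x^ne_n')$ both tend to $j$. Passing to a subsequence, we may
assume that $x^n\to x$, $e_n=e$ and $e_n'=e'$. Then $xe\sim xe'$, so $e=e'$,
which is a contradiction.

Finally, suppose that $q(x^n)\to\Jsig(j)$. Along a subsequence $x^n\to x$, and
$j=q(xe)$ for some $e$ by the first statement. Along this subsequence, the
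points $q(x^ne)$ are eventually defined, are preimages of the $q(x^n)$, and tend
to $j$. So $\Jsig$ is open.
\end{proof}

We now construct $\xi$. For $\omega\in E^k$, put
\[
  O_\omega=\{j\in\Jj: x_{[k]}\in\Nn\cdot\omega\text{ for all }x\in q^{-1}(j)\},
\]
as in \cite[Corollary~3.10]{BBGHSW}. The complement of $O_\omega$ is the image
of a compact set, so $O_\omega$ is open, and $q(x)\in O_{x_{[k]}}$ by
Lemma~\ref{lem:kappa}(1). Choose nonnegative $\rho_\omega\in C(\Jj)$, vanishing
off $O_\omega$, with $\sum_\omega\rho_\omega^2=1$. For $x\in E^{-\infty}$, define
\begin{equation}\label{eq:xi def}
  \xi_\omega(x)=
  \begin{cases}
    \rho_\omega(x)\,u_{g|_\omega}^* & \text{if $x_{[k]}=g\cdot\omega$ with $g\in\Nn$,}\\
    0 & \text{if $x_{[k]}\notin\Nn\cdot\omega$.}
  \end{cases}
\end{equation}
By Lemma~\ref{lem:k}, $g|_\omega$ depends only on $\omega$ and $x_{[k]}$. So
$\xi_\omega$ is well defined, and is a finite sum of terms $u_h\otimes f$ with
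$f\in C(E^{-\infty})$. Let $N=|E^k|$, and let $\xi(x)\in M_{N,1}(A)$ be the
column with entries $\xi_\omega(x)$.

\begin{prp}\label{prp:xi}
For all $x\in E^{-\infty}$ and all $y\sim x$, we have
\begin{equation}\label{eq:xi}
  \xi(x)^*\xi(x)=u_{s(x)}\qquad\text{and}\qquad\xi(y)\,u_{\kappa(y,x)}=\xi(x).
\end{equation}
The same holds with any unitary representation of $G$ in place of $u$.
\end{prp}
\begin{proof}
We have $\xi_\omega(x)^*\xi_\omega(x)=\rho_\omega(x)^2u_{s(x)}$, which gives the
first identity. For the second, fix $\omega$; we may assume that
$\rho_\omega(x)=\rho_\omega(y)$ is nonzero. Then there are $g,g',h\in\Nn$ with
$x_{[k]}=g\cdot\omega$ and $y_{[k]}=g'\cdot\omega=h\cdot x_{[k]}$.
Lemma~\ref{lem:k} gives $g'|_\omega=(hg)|_\omega=\kappa(y,x)\,g|_\omega$, so
$u_{g'|_\omega}^*u_{\kappa(y,x)}=u_{g|_\omega}^*$.
\end{proof}

We will also evaluate functions on finite paths. Since $E$ has no sinks, we can
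choose for each vertex $v$ a path $\bar v\in E^{-\infty}$ with $s(\bar v)=v$. For
$\mu\in vE^*$, put $\bar\mu=\bar v\mu$.

\begin{lem}\label{lem:limit}
Fix $g\in G$ and $f\in C(\Jj)$. As $|\mu|\to\infty$ with $\mu\in d(g)E^*$,
\[
  f(\overline{g\cdot\mu})-f(\bar\mu)\to0\qquad\text{and}\qquad
  \big\|\xi(\overline{g\cdot\mu})\,u_{g|_\mu}-\xi(\bar\mu)\big\|\to0.
\]
\end{lem}
\begin{proof}
By compactness, it suffices to consider a sequence of paths $\mu$ along which
$\bar\mu\to x$ and $\overline{g\cdot\mu}\to y$. Fix $n\ge k$. Eventually
$\mu=\lambda x_{[n]}$, the path $g\cdot\mu$ ends in $y_{[n]}$, and
$g|_\lambda\in\Nn$; and then $g|_\lambda\cdot x_{[n]}=y_{[n]}$. By
Lemma~\ref{lem:kappa}, $x\sim y$ and eventually $g|_\mu=\kappa(y,x)$. So the two
differences converge to $f(y)-f(x)=0$ and $\xi(y)u_{\kappa(y,x)}-\xi(x)=0$.
\end{proof}

\section{The dual algebra and the duality classes}\label{sec:classes}

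In this section we construct a unitary and an extension, which will represent
the two duality classes. The \emph{dual algebra} of $(G,E)$ is
$B:=\hO(G,E)=C^*(\Gg_{\Jj,\Jsig})$. Since $B$ and $C$ are nuclear, tensor
products with them are unambiguous.

\begin{lem}\label{lem:embed}
The algebra $B$ is equivariantly isomorphic to the subalgebra of $C$ generated
by $C(\Jj)$ and $t$.
\end{lem}
\begin{proof}
By the first statement of Proposition~\ref{prp:shift}, we have
$\Ll(f\circ q)=(\Ll f)\circ q$, and $\sigma$ is injective on $q^{-1}(K)$ whenever
$\Jsig$ is injective on $K$. So $f\mapsto f\circ q$ and $t\mapsto t$ respect the
relations~\eqref{eq:DR}. By Theorem~\ref{thm:DR}, they extend to an injective
homomorphism $B\to C$.
\end{proof}

From now on we regard $B$ as a unital subalgebra of $C$.

\subsection{The unitary}

Put $w_0=\sum_es_e^*\otimes t_e\in A\otimes C$, and regard $\xi$ as a column over
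$A\otimes C(E^{-\infty})\subseteq A\otimes C$. The relations in $A$ and $C$, and
the first identity in~\eqref{eq:xi}, give
\[
  w_0^*w_0=w_0w_0^*=\sum_vp_v\otimes\chi_v=\xi^*\xi.
\]
So $p:=\xi\xi^*$ is a projection, and $w:=\xi w_0\xi^*$ satisfies $w^*w=ww^*=p$.

\begin{prp}\label{prp:w}
The elements $w$ and $p$ belong to $M_N(A\otimes B)$.
\end{prp}
\begin{proof}
Since $t_e=\chi_et$ and $tf=(f\circ\sigma)t$, we have $w=H\,(1\otimes t)$, where
$H:E^{-\infty}\to M_N(A)$ is the continuous function
$H(xe)=\xi(xe)s_e^*\xi(x)^*$. It suffices to show that $H$ is invariant. Suppose
that $xe\sim ye'$, and put $h=\kappa(y,x)$. Lemma~\ref{lem:kappa}(3) gives
$e'=h\cdot e$ and $\kappa(ye',xe)=h|_e$. By \eqref{eq:xi}
and~\eqref{eq:commute},
\[
  H(ye')=\xi(ye')\,s_{h\cdot e}^*u_h\,\xi(x)^*
        =\xi(ye')\,u_{h|_e}s_e^*\,\xi(x)^*=H(xe).\qedhere
\]
\end{proof}

Functional calculus in $pM_N(A\otimes B)p$ now gives a homomorphism
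$\alpha:C(\TT)\to M_N(A\otimes B)$ with $\alpha(1)=p$ and $\alpha(z)=w$.

\subsection{The extension}

On the Fock space $\Ff=\ell^2(E^*)$, define
\[
  L_e\delta_\mu=\delta_{e\mu},\qquad U_g\delta_\mu=\delta_{g\cdot\mu},\qquad
  R_e\delta_\mu=\delta_{\mu e},\qquad M_f\delta_\mu=f(\bar\mu)\delta_\mu
\]
for $e\in E^1$, $g\in G$ and $f\in C(E^{-\infty})$, where undefined expressions
are read as $0$. Put $R=\sum_eR_e$, so that $R_e=M_{\chi_e}R$.

\begin{prp}\label{prp:tau}
There are unital homomorphisms $\tau_A:A\to\Qq(\Ff)$ and $\tau_C:C\to\Qq(\Ff)$
with $\tau_A(s_e)\equiv L_e$, $\tau_A(u_g)\equiv U_g$, $\tau_C(t)\equiv R$ and
$\tau_C(f)\equiv M_f$. Each $\tau_A(s_e)$ commutes with $\tau_C(C)$, and
$\tau_A(A)$ commutes with $\tau_C(B)$.
\end{prp}
\begin{proof}
The $L_e$ and $U_g$ satisfy the relations of $A$, except that
$U_v-\sum_{e\in vE^1}L_eL_e^*$ is the projection onto $\CC\delta_v$. Since
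$\sigma^{-1}(\bar\mu)=\{\overline{\mu e}:e\in s(\mu)E^1\}$, we have
$RM_f=M_{f\circ\sigma}R$ and $R^*M_fR=M_{\Ll f}$. Also
$\sum_eM_{\chi_e}RR^*M_{\chi_e}=\sum_eR_eR_e^*\equiv1$. So $\tau_A$ and $\tau_C$
exist.

The operator $R$ commutes with $L_e$, and commutes with $L_e^*$ on paths of
positive length. The commutator $[L_e,M_f]$ is compact for
$f\in C(E^{-\infty})$ by uniform continuity. So $\tau_A(s_e)$ commutes with
$\tau_C(C)$. Next, $R$ commutes with each $U_g$, and hence with
$U_g^*=U_{g^{-1}}$, because $g|_\mu$ maps $s(\mu)E^1$ bijectively onto
$s(g\cdot\mu)E^1$. Finally, $[U_g,M_f]$ is compact for $f\in C(\Jj)$ by
Lemma~\ref{lem:limit}.
\end{proof}

We obtain a homomorphism $\tau:A\otimes B\to\Qq(\Ff)$ with
$\tau(a\otimes b)=\tau_A(a)\tau_C(b)$.

\section{$KK$-duality via Fock space}\label{sec:duality}

In this section we prove the duality theorem. For
$\beta\in KK^1(\CC,A\otimes B)$ and $\Delta\in KK^1(A\otimes B,\CC)$, the class
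$\beta\hot_B\Delta\in KK(A,A)$ is, as usual, the Kasparov product of
$\beta\otimes\id_A$ with $\id_A\otimes\Delta$, where the two factors of the
domain of $\Delta$ are flipped. The class $\beta\hot_A\Delta\in KK(B,B)$ is
defined in the same way with the roles of $A$ and $B$ exchanged.

\begin{thm}\label{thm:main}
Let $E$ be a finite directed graph with no sinks or sources, and let $(G,E)$ be
a contracting, regular self-similar groupoid action. Then there are classes
$\beta\in KK^1(\CC,\Oo(G,E)\otimes\hO(G,E))$ and
$\Delta\in KK^1(\Oo(G,E)\otimes\hO(G,E),\CC)$ such that
\[
  \beta\hot_{\Oo(G,E)}\Delta=\id_{\hO(G,E)}\qquad\text{and}\qquad
  \beta\hot_{\hO(G,E)}\Delta=-\id_{\Oo(G,E)}.
\]
Consequently $K^*(\Oo(G,E))\cong K_{*+1}(\hO(G,E))$ and
$K_*(\Oo(G,E))\cong K^{*+1}(\hO(G,E))$.
\end{thm}

The two products will be represented by the following extensions. Let $\pi_A$,
$\pi_B$ and $\pi_C$ be the homomorphisms
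\begin{align*}
  \pi_A&:A\otimes C\to\Qq(A\otimes\Ff), & a\otimes b&\mapsto a\otimes\tau_C(b),\\
  \pi_D&:A\otimes D\to\Qq(\Ff\otimes D), & a\otimes b&\mapsto\tau_A(a)\otimes b
  \qquad(D=B,C),
\end{align*}
applied entrywise to matrices. Since $\tau_A(A)$ commutes with $\tau_C(B)$, there
are homomorphisms
\begin{align*}
  \phi_A&:C(\TT)\otimes A\to\Qq((A\otimes\Ff)^N), &
    f\otimes a&\mapsto\pi_A(\alpha(f))\,(1\otimes\tau_A(a)),\\
  \phi_B&:C(\TT)\otimes B\to\Qq((\Ff\otimes B)^N), &
    f\otimes b&\mapsto\pi_B(\alpha(f))\,(\tau_C(b)\otimes1).
\end{align*}
We show that both are of Toeplitz type for the gauge actions. In each case the
two factors in the defining formula commute. So once (T1) is known, the
projection $\pi_A(p)$ or $\pi_B(p)$ can be dropped from (T3).

\subsection{The self-similar algebra}

\begin{prp}\label{prp:A}
The homomorphism $\phi_A$ is of Toeplitz type $+1$.
\end{prp}
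\begin{proof}
Define $V:\ell^2(\NN)\otimes A\to A\otimes\Ff$ and
$M_\xi:A\otimes\Ff\to(A\otimes\Ff)^N$ by
\[
  V(\delta_n\otimes a)=\sum_{\mu\in E^n}s_\mu^*a\otimes\delta_\mu,\qquad
  M_\xi(a\otimes\delta_\mu)=\xi(\bar\mu)a\otimes\delta_\mu.
\]
The Cuntz--Krieger relations show that $V$ is an adjointable isometry, that
$VV^*$ sends $a\otimes\delta_\mu$ to $p_{s(\mu)}a\otimes\delta_\mu$, and that
\begin{equation}\label{eq:VA}
  \Big(\sum_es_e^*\otimes R_e\Big)V=V(S\otimes1),\qquad
  (1\otimes L_e)V=V(S\otimes s_e).
\end{equation}
We have $M_\xi\equiv\pi_A(\xi)$, and $M_\xi^*M_\xi=VV^*$ by~\eqref{eq:xi}. So
$W:=M_\xi V$ is an isometry with $WW^*=M_\xi M_\xi^*\equiv\pi_A(p)$, which is
(T1). The first identity in~\eqref{eq:VA} gives (T2):
\[
  \pi_A(w)W\equiv M_\xi\Big(\sum_es_e^*\otimes R_e\Big)M_\xi^*M_\xi V
  =W(S\otimes1).
\]
Since $\tau_A(s_e)$ commutes with $\tau_C(C)$, the second identity
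in~\eqref{eq:VA} gives
$(1\otimes L_e)W\equiv M_\xi(1\otimes L_e)V=W(S\otimes s_e)$, which is (T3) for
$s_e$. Finally, by~\eqref{eq:commute},
\[
  \big((1\otimes U_g)W-W(1\otimes u_g)\big)(\delta_n\otimes a)
  =\sum_{\mu\in d(g)E^n}
   \big(\xi(\bar\mu)-\xi(\overline{g\cdot\mu})u_{g|_\mu}\big)s_\mu^*a
   \otimes\delta_{g\cdot\mu}.
\]
So this difference is $KV$, where $K$ sends $a\otimes\delta_\mu$ to
$(\xi(\bar\mu)-\xi(\overline{g\cdot\mu})u_{g|_\mu})a\otimes\delta_{g\cdot\mu}$
if $\mu\in d(g)E^*$ and to $0$ otherwise. Lemma~\ref{lem:limit} shows that $K$ is
compact, which is (T3) for $u_g$.
\end{proof}

To pass from extensions to $KK$-classes we need $A$ to be nuclear. This is known
for all contracting actions, by amenability of the associated groupoid
\cite[Corollary~2.19]{MS}. We include a proof because the isometry $W$ provides
a short one.

\begin{lem}\label{lem:nuclear}
The algebra $A$ is nuclear.
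\end{lem}
\begin{proof}
We first lift $\tau_A$. The isometry $Y$ of $\Ff$ given by
$Y\delta_\mu=|s(\mu)E^1|^{-1/2}R\delta_\mu$ commutes with the $L_e$ and $U_g$,
and commutes with the $L_e^*$ on paths of positive length. So if $X$ is a word
of length $l$ in these operators, then $Y^{*n}XY^n$ is independent of $n\ge l$
and agrees with $X$ on paths of length at least $l$. The weak limit of
$X\mapsto Y^{*n}XY^n$ along a free ultrafilter is a unital completely positive
map on $\Bb(\Ff)$. It kills the compact operators, since $Y^n\to0$ weakly.
Composing the induced map on $\Qq(\Ff)$ with $\tau_A$ therefore gives a unital
completely positive $\psi:A\to\Bb(\Ff)$ with $\psi(a)\equiv\tau_A(a)$ for all
$a$.

Let $W$ be as in the proof of Proposition~\ref{prp:A}, and put
\[
  \eta_n=n^{-1/2}\sum_{j=n}^{2n-1}\delta_j\otimes1,\qquad
  \Phi_n(a)=\big\langle W\eta_n,(1\otimes\psi(a))W\eta_n\big\rangle\in A.
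\]
The vector $W\eta_n$ involves only finitely many paths, so $\Phi_n$ factors
through a matrix algebra by unital completely positive maps. Let $a$ be a word
in the generators and their adjoints, of degree $m\in\ZZ$. By (T1) and (T3), we
have $W^*(1\otimes\psi(a))W\equiv S^m\otimes a$, where $S^m$ means $(S^*)^{-m}$
if $m<0$. Compact operators send $\eta_n$ to a null sequence, and
$\langle\eta_n,(S^m\otimes a)\eta_n\rangle=(1-|m|/n)a$ for $n\ge|m|$. So
$\Phi_n\to\id$ pointwise in norm.
\end{proof}

\subsection{The dual algebra}

\begin{prp}\label{prp:B}
The homomorphism $\phi_B$ is of Toeplitz type $-1$.
\end{prp}
\begin{proof}
We first work over $C$. Define $V:\ell^2(\NN)\otimes C\to\Ff\otimes C$ by
\[
  V(\delta_n\otimes b)=\sum_{\mu\in E^n}\delta_\mu\otimes t_\mu^*b.
\]
This is an adjointable isometry with $VV^*=\sum_vU_v\otimes\chi_v$, and
\begin{equation}\label{eq:VB}
\begin{gathered}
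  \Big(\sum_eL_e\otimes t_e^*\Big)V=V(S\otimes1),\qquad
  (R\otimes1)V=V(S\otimes t),\\
  (M_f\otimes1)V\equiv V(1\otimes f)\qquad(f\in C(E^{-\infty})).
\end{gathered}
\end{equation}
The first two identities follow from $t_e^*t_\mu^*=t_{e\mu}^*$ and
$t_{\mu e}^*t=t_\mu^*$. For the third, it suffices to take $f=\chi_\nu$, and then
$t_\mu^*f=f(\bar\mu)t_\mu^*$ whenever $|\mu|\ge|\nu|$.

Let $\Xi$ be the column defined by~\eqref{eq:xi def} with $U$ in place of $u$.
Its entries are finite sums of terms $U_h\otimes f$, so it is an adjointable
operator $\Ff\otimes C\to(\Ff\otimes C)^N$, and $\Xi\equiv\pi_C(\xi)$.
Proposition~\ref{prp:xi} gives $\Xi^*\Xi=VV^*$. So $W:=\Xi V$ is an isometry with
$WW^*=\Xi\Xi^*\equiv\pi_C(p)$, and~\eqref{eq:VB} gives
\[
  \pi_C(w^*)W\equiv\Xi\Big(\sum_eL_e\otimes t_e^*\Big)\Xi^*\Xi V=W(S\otimes1).
\]
Let $b$ be $t$ or an element of $C(\Jj)$, and let $m$ be its degree. Since
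$\tau_C(b)$ commutes with $\tau_A(A)$, we also have
\[
  (\tau_C(b)\otimes1)W\equiv\Xi\,(\tau_C(b)\otimes1)V\equiv W(S^m\otimes b).
\]
So (T1)--(T3) hold over $C$.

It remains to pass from $C$ to $B$. The operator $W$ maps $\delta_n\otimes C$
into $(\ell^2(E^n)\otimes C)^N$, so it is a direct sum of finite columns over
$C$. Fix $\omega\in E^k$ and $\nu\in E^n$, and put
$f_\mu(x)=\langle\delta_\nu,\Xi_\omega(x)\delta_\mu\rangle$. The
$(\omega,\nu)$ entry of the $n$th column is
\[
  \sum_{\mu\in E^n}f_\mu t_\mu^*
  =t^{*n}\sum_{\mu\in E^n}(f_\mu\circ\sigma^n)\chi_\mu=t^{*n}f,
  \qquad\text{where }f(x\mu)=f_\mu(x).
\]
If $x\mu\sim y\mu'$ with $\mu,\mu'\in E^n$, then Lemma~\ref{lem:kappa}(3) and
Proposition~\ref{prp:xi} give
\[
  \Xi(y)\delta_{\mu'}=\Xi(y)U_{\kappa(y,x)}\delta_\mu=\Xi(x)\delta_\mu.
\]
So $f$ is invariant, and $t^{*n}f\in B$. Hence $W$ restricts to an adjointable
isometry $\ell^2(\NN)\otimes B\to(\Ff\otimes B)^N$. An adjointable operator
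between these free $B$-modules is compact exactly when it is the norm limit of
its finite matrix truncations. This condition is the same over $B$ as over $C$,
because the inclusion $B\subseteq C$ is unital and injective. So (T1)--(T3) hold
over $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:nuclear} and Theorem~\ref{thm:DR}, $A$ and $B$ are separable
and nuclear, so $\tau$ defines a class $\Delta:=[\tau]\in KK^1(A\otimes B,\CC)$.
Let $\mathbf b\in KK^1(\CC,I)$ satisfy $\mathbf b\hot_I\mathbf t=-1$, and put
$\beta:=\mathbf b\hot_I[\alpha|_I]\in KK^1(\CC,A\otimes B)$.

By definition, $\phi_A$ is $\alpha\otimes\id_A$ followed by
$\id_{M_N(A)}\otimes\tau$, with the factors of $\tau$ flipped. So
Proposition~\ref{prp:A} and Lemma~\ref{lem:toeplitz} give
\[
  \beta\hot_B\Delta
  =(\mathbf b\otimes\id_A)\hot_{I\otimes A}[\phi_A|_{I\otimes A}]
  =(\mathbf b\hot_I\mathbf t)\,\id_A=-\id_A.
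\]
In the same way, Proposition~\ref{prp:B} and Lemma~\ref{lem:toeplitz} give
\[
  \beta\hot_A\Delta
  =(\mathbf b\otimes\id_B)\hot_{I\otimes B}[\phi_B|_{I\otimes B}]
  =-(\mathbf b\hot_I\mathbf t)\,\id_B=\id_B.
\]
By associativity of the Kasparov product and graded commutativity of the
exterior product, the maps $\beta\hot_A{\cdot}:K^*(A)\to K_{*+1}(B)$ and
${\cdot}\hot_B\Delta:K_{*+1}(B)\to K^*(A)$ are now mutually inverse up to sign.
The same holds with $A$ and $B$ exchanged.
\end{proof}

\begin{exm}
If $G=E^0$, then $B=C$ and $\xi$ may be replaced by the function
$x\mapsto p_{s(x)}$, so $w$ and $\tau$ become the data of \cite{KP}. For an
example where $\xi$ matters, let $E$ have one vertex and edges $0,1$, and let
$G=\langle a\rangle\cong\ZZ$ act as the odometer: $a$ swaps the two edges, $a|_0$
is the unit, and $a|_1=a$. Put $\theta(x)=\sum_{j\ge1}2^{-j}x_{-j}$. Then
$x\sim y$ exactly when $\theta(x)-\theta(y)\in\ZZ$, and in that case
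$\kappa(y,x)=a^{\theta(x)-\theta(y)}$. So $\Jj=\RR/\ZZ$ and $\Jsig$ is doubling. A
solution of~\eqref{eq:xi}, which serves in place of~\eqref{eq:xi def}, is
\[
  \xi=\begin{pmatrix}(1-\theta)+\theta u_a\\
      \sqrt{\theta(1-\theta)}\,(1-u_a)\end{pmatrix}.
\]
Here $p$ lies in $M_2(C^*(u_a)\otimes C(\Jj))\cong M_2(C(\TT^2))$, and it is the
projection onto the line bundle over the torus with clutching function $u_a$.
\end{exm}

\end{document}
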